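\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\P{\mathbb{P}}
\def\oo{\mathfrak{o}}\def\pp{\mathfrak{p}}\def\qq{\mathfrak{q}}\def\MM{\mathfrak{M}}
\def\F{\mathcal{F}}\def\NN{\mathcal{N}}\def\BB{\mathcal{B}}\def\TT{\mathcal{T}}
\def\ba{\mathbf{a}}\def\bv{\mathbf{v}}\def\eps{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\Aut}{Aut}

\title{Density of rational points on almost all members of a family of del Pezzo surfaces of degree one}
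\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Keywords:} Rational points, del Pezzo surfaces, circle method, Selmer groups\end{center}

\begin{abstract}
Desjardins and Winter proved that, in characteristic 0, the del Pezzo surface $y^2=x^3+az^6+bz^3w^3+cw^6$ has Zariski dense rational points if it has a rational point with $zw\neq0$ that is non-torsion on its anticanonical fiber. We remove this hypothesis for $100\%$ of the surfaces in the family, over every number field. Over $\Q$, using the recent $3$-converse to the theorem of Gross--Zagier and Kolyvagin, we remove it for every fixed $a\neq0$ and $b$ and all $c$ outside a set with a power saving, and for $100\%$ of the diagonal surfaces. We also extend the criterion itself to a family with five moduli, in every characteristic other than 2 and 3.
\end{abstract}

\section{Introduction}

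Every del Pezzo surface $S$ of degree 1 over a field $k$ has a rational point, namely the base point $\mathcal O$ of $|{-K}_S|$. When $k$ is a number field, one expects $S(k)$ to be Zariski dense. For Picard rank at least 2 this follows from the unirationality theorem of Koll\'ar and Mella \cite{KM}, and Cheltsov, Loginov, Orlov and Prokhorov recently found unirational examples of Picard rank 1 \cite{CLOP}. For a typical surface of Picard rank 1, however, the known methods can only propagate a suitable point that has been found beforehand. In this paper we show that, in the family studied by Desjardins and Winter \cite{DW}, such a point almost always exists.

\subsection{Main results}

Let $k$ be a field of characteristic 0. For $a,b,c\in k$, consider the surface
\[
S_{a,b,c}\colon\quad y^2=x^3+az^6+bz^3w^3+cw^6
\]
in $\P(2,3,1,1)$. It is smooth exactly when $ac(b^2-4ac)\neq0$. By a \textsl{fiber} we mean a fiber of the elliptic fibration $t=z/w$ on the blow-up in $\mathcal O$. We call $(a,b,c)$ \textsl{good} if $S_{a,b,c}$ is smooth and some smooth fiber above a point $t\in k^*$ has a $k$-point of infinite order, and \textsl{bad} otherwise. For a good triple, $S_{a,b,c}(k)$ is Zariski dense \cite[Theorem 1.1]{DW}. Over a number field it is moreover not thin \cite[Theorem 1.2]{DSW}.

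For an algebraic number $x$, let $|x|$ be the largest absolute value of its conjugates.

\begin{theorem}\label{thmA}
Let $k$ be a number field of degree $d$ with ring of integers $\oo$. The number of bad triples $(a,b,c)\in\oo^3$ with $|a|,|b|,|c|\leq H$ is
\[O_k\big(H^{3d}(\log H)^{-1/4}\big).\]
In particular, for $100\%$ of the triples, $S_{a,b,c}$ is a del Pezzo surface of degree 1 whose set of $k$-points is Zariski dense and not thin.
\end{theorem}

Over $\Q$ it is enough to vary a single coefficient.

\begin{theorem}\label{thmB}
Let $k=\Q$ and $\delta=1/1500$, and fix $b\in\Z$.
\begin{itemize}
\item[(i)] For every non-zero $a\in\Z$, the number of integers $|c|\leq H$ such that $(a,b,c)$ is bad is $O_{a,b}(H^{1-\delta})$.
\item[(ii)] The number of pairs of integers $|a|,|c|\leq H$ such that $(a,b,c)$ is bad is $o(H^2)$, and $O_b(H^{2-\delta})$ of them are coprime.
\end{itemize}
In particular, $100\%$ of the diagonal surfaces $y^2=x^3+az^6+cw^6$ have Zariski dense $\Q$-points.
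\end{theorem}

Our third result enlarges the scope of the criterion. Let $G(x,u)$ be the sum of $x^3$ and a polynomial of total degree at most 2, let $f(t)$ be a cubic polynomial, and let $\lambda$ be a constant. The equation
\begin{equation}\label{bigfamily}
y^2=G\big(x,\lambda tx+f(t)\big)
\end{equation}
is the chart $w=1$ of a sextic in $\P(2,3,1,1)$. A smooth fiber $\F$ above $t_0\neq\infty$ is called \textsl{special} if $\lambda x+f'(t_0)$ vanishes at a geometric point of order 3 on $\F$, or if $f''(t_0)=0$ and $\partial G/\partial u$ vanishes identically on $\F$.

\begin{theorem}\label{thmC}
Let $k$ be a field of characteristic different from 2 and 3, and let $S$ be given over $k$ by (\ref{bigfamily}). Assume that $S$ and its fiber $w=0$ are smooth. Then only finitely many fibers are special. If a smooth, non-special fiber above some $t_0\in k$ has infinitely many $k$-points, then $S(k)$ is Zariski dense. The converse holds when $k$ is finitely generated over $\Q$.
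\end{theorem}

For $\lambda=0$, $f=t^3$ and $G=x^3+au^2+bu+c$, the only special fiber is $t=0$, so this contains \cite[Theorem 1.1]{DW}.

\begin{remark}
One expects every smooth $S_{a,b,c}$ over a number field to come from a good triple. We do not prove this. Theorems \ref{thmA} and \ref{thmC} use no results on Selmer groups or $L$-functions. Theorem \ref{thmB} uses the $3$-converse theorem (Theorem \ref{converse}), for which our references are preprints.
\end{remark}

\begin{remark}
We compare with earlier work. V\'arilly-Alvarado \cite{VA} proved density for most diagonal surfaces over $\Q$, assuming finiteness of Tate--Shafarevich groups. Salgado and van Luijk \cite{SvL} showed that surfaces with dense $\Q$-points are dense, for the real topology, in a parameter space of all del Pezzo surfaces of degree 1. Nijgh extended the criterion of \cite{DW} to the case $\lambda=0$ of (\ref{bigfamily}), for fibers with $f''(t_0)\neq0$ and $f-f(t_0)$ separable; see \cite[Section 1]{DSW}. Demeio, Streeter and Winter \cite{DSW} proved the Hilbert property under the same hypothesis, and showed that it holds, with Picard rank 1, for a non-thin set of parameters.

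The parameter $\lambda$ gives new surfaces. Over $\overline k$, completing the square turns (\ref{bigfamily}) into $y^2=x^3+pxw^4+qw^6+(lx+h)^2$, where $l$ and $h$ are binary forms of degrees 1 and 3. Up to coordinate changes, such a presentation is determined by three of the 240 exceptional curves. There are eight parameters, modulo the three-dimensional group of substitutions preserving $w=0$. This leaves five moduli, against four for Nijgh's family (where $w\mid l$) and one for the $S_{a,b,c}$.
\end{remark}

\subsection{Set-up and idea of the proof}

Write $E_n$ for the curve $y^2=x^3+n$. For Theorem \ref{thmA} we count small points on the fibers with $z,w$ of size about $H^{1/6}$. One fiber rarely has such a point, but distinct fibers turn out to be almost uncorrelated as $(a,b,c)$ varies. Finding points on almost all members of a family by a variance estimate is the strategy of \cite{BD} and \cite{BLS}. We remove the influence of the small primes by taking our points $p$-adically close to $\mathcal O$, a form of Green's $W$-trick. This also makes them non-torsion.

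For Theorem \ref{thmB} we start from the fact that a positive proportion of the $E_n$ have small $3$-isogeny Selmer groups \cite{BES}, and rank one \cite{KL}. We show that these $n$ are so well distributed that they meet $\BB+\{at^6+bt^3\}$ for every set $\BB$ that is not too sparse.

Theorem \ref{thmC} uses the trisections of \cite{DW}, in Koll\'ar's description by tangent planes of a cubic surface, which is recorded in \cite[Section 2]{DW}. We write them as plane cubics and draw one tangent line.

We write $A\lesssim B$ for $A\leq H^{o(1)}B$. Besides the large sieve \cite[Chapter 7]{IK}, we use two standard facts.
\begin{itemize}
\item[(F)] On an elliptic curve given by a Weierstrass equation over a discrete valuation ring, an affine point with non-integral $x$-coordinate has infinite order, or order a power of the (positive) residue characteristic \cite[IV.3.2, VII.2.2]{Sil}.
\item[(W)] Let $h$ be a real polynomial of degree $m$ whose leading coefficient is within $q^{-2}$ of a reduced fraction with denominator $q$. Then the sum of $\exp(2\pi ih(j))$ over an interval of length at most $J$ is $\ll J^{1+\eps}(q^{-1}+J^{-1}+qJ^{-m})^{2^{1-m}}$ \cite[Lemma 2.4]{Vau}.
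\end{itemize}

\subsection{Contents of the paper}

Section \ref{secgeom} contains the geometric construction, Section \ref{secvar} the variance estimate, and Section \ref{secsel} the distribution of the curves $E_n$ of rank one. These sections are independent of each other and have their own notation. The theorems are proved in Section \ref{secproofs}, and Section \ref{secex} gives two examples.

\section{Constructing a multisection}\label{secgeom}

Let $k$ and $S$ be as in Theorem \ref{thmC}, with elliptic surface $\mathcal E\to\P^1$. Let $a$ be the coefficient of $u^2$ in $G$, and $f_3$ the leading coefficient of $f$. The fiber $w=0$ is $y^2=x^3+a(\lambda x+f_3)^2$, so its smoothness means that
\begin{equation}\label{infty}
af_3(27f_3-4a\lambda^3)\neq0.
\end{equation}

\begin{proposition}\label{propgeom}
Let $\F$ be a smooth, non-special fiber above $t_0\in k$. There is a non-constant morphism $\tau\colon\F\to\P^1$ over $k$ such that the base change of $\mathcal E$ along $\tau$ has a section of infinite order over $k$.
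\end{proposition}

\begin{proof}
After translating $t$ and replacing $u$ by $u-\lambda t_0x-f(t_0)$, we have $t_0=0$ and
\[f=f_1t+f_2t^2+f_3t^3,\qquad G=P(x)+L(x)u+au^2.\]
Here $P$ is a monic separable cubic, $\deg L\leq1$, and $\F$ is $y^2=P(x)$. Let $(\xi,\eta)$ be the generic point of $\F$. Evaluating $P$ and $L$ at $\xi$, we define the following elements of $k[\xi]$:
\[
\psi=2PP''-P'^2,\quad A=P'L-2PL',\quad B=L^2-4aP,\quad \ell=\lambda\xi+f_1,\quad C=\lambda\psi-4P\ell.
\]
The 3-division polynomial $\psi=3\xi^4+\cdots$ is separable and coprime to $P$. As $\F$ is not special, $\psi$ is coprime to $\ell$, hence to $C$, and $(f_2,L)\neq(0,0)$. Also $\deg A\leq3$ and $\deg B=3$.

The tangent plane section of the surface $y^2=G(x,u)$ at $(x,y,u)=(\xi,\eta,0)$ is parametrized by
\begin{equation}\label{param}
x=\xi+X,\quad u=vX,\quad y=\eta+\frac{(P'+Lv)X}{2\eta},\qquad\text{where } X=X(v)=\frac{-\psi+2Av+Bv^2}{4P}.
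\end{equation}
Indeed, substituting the first three formulas in $G-y^2$ gives $X^2$ times $X+\frac12P''+L'v+av^2-(P'+Lv)^2/4P$. Such a point lifts to $S$ when $u=\lambda tx+f(t)$, that is, when $(v,t)$ lies on the plane cubic
\[(v-\lambda t)X(v)=\ell t+f_2t^2+f_3t^3.\]
The tangent line at the origin is $v=Ct/\psi$. On it we have $v-\lambda t=-4P\ell t/\psi$, and we find the remaining point of intersection
\begin{equation}\label{tau}
t=\tau=-\frac{\psi\,(f_2\psi^2+2\ell AC)}{f_3\psi^3+\ell BC^2},\qquad v=-\frac{C\,(f_2\psi^2+2\ell AC)}{f_3\psi^3+\ell BC^2}.
\end{equation}
The denominator has degree 12, with leading coefficient $27f_3-4a\lambda^3$.

Choose a root $\xi_0$ of $\psi$ with $B(\xi_0)\neq0$. At $\xi_0$ we get $\tau=0$, $v=-2A/B$ and $X=0$. If $\tau$ were constant, it would therefore be zero, and $\psi^2$ would divide $A$. This gives $A=0$ and $f_2=0$. Then $P$ divides $P'L$, so $L=0$, a contradiction. Hence $\tau$ is non-constant, and (\ref{param}) and (\ref{tau}) define a section of the base change along $\tau$.

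Above $\xi_0$ this section takes a value of order 3 on $\F$. At $\xi=\infty$ the functions $\tau$ and $v$ are regular, because their numerators have degree at most 12, while $x=\xi/4+O(1)$ has a pole. By (F), a finite order would have to be a power of the characteristic, and so prime to 3. The section thus has infinite order.
\end{proof}

\section{Counting points on the fibers}\label{secvar}

Let $k$ be a number field of degree $d$, and let $H$ be large. Implied constants may depend on $k$.

\begin{notation}
Put $k_\infty=k\otimes\R$, with the norm $|\cdot|$ and the Haar measure giving $\oo$ covolume 1. Let $\Nm$ be the absolute norm, $\oo^\vee$ the inverse different, and $e(x)=\exp(2\pi i\Tr x)$. The torus $\mathbb T=k_\infty/\oo^\vee$ is given mass 1, and $\|\cdot\|$ is the distance to $\oo^\vee$. For vectors we take the maximum over the coordinates. Set
\[
\rho=\frac{\log H}{\log\log H},\quad W=\prod_{p\leq\rho}p,\quad D=W^6,\quad Z=W^{20}H^{1/6},\quad N=HZ^6,
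\]
\[
X=(DN)^{1/3},\quad Y=(DN)^{1/2},\quad \mu=\Big(\frac{XY}{D^2N}\Big)^d=(W^7H^{1/6}Z)^{-d}.
\]
Then $W=H^{o(1)}$, and both $Y$ and $Z^6$ are $H^{1+o(1)}$.

Let $\TT$ be the set of $t=(z,w)\in\oo^2$ with $z\oo+w\oo=\oo$ and $|z-Z|,|w-Z|\leq Z/10$. Put $\bv_t=(z^6,z^3w^3,w^6)$ and $T=\#\TT$. Coprime pairs have positive density, so $T\asymp Z^{2d}$ and
\begin{equation}\label{muT}\mu T\asymp W^{13d}.\end{equation}

Fix a smooth $\varphi\geq0$ with compact support in $k_\infty^*$, positive wherever all components have absolute value in $[1,4]$. The map $(\xi,\eta)\mapsto\eta^2-\xi^3$ is a submersion on $(k_\infty^*)^2$. It therefore pushes $\varphi(\xi)\varphi(\eta)\,d\xi\,d\eta$ forward to a smooth compactly supported density $\Psi$. Taking $\xi=2$ shows that $\Psi(\nu)>0$ for $|\nu|\leq6$. For $n\in\oo$ let
\[
r(n)=\sum_{\substack{x\equiv y\equiv1\bmod D\\ y^2-x^3=Dn}}\varphi(x/X)\varphi(y/Y),\qquad r_0(n)=\mu\Psi(n/N),\qquad s=r-r_0.
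\]
\end{notation}

The aim of this section is the following estimate, whose proof comes after two lemmas.

\begin{proposition}\label{propvar}
We have
\[\sum_{\ba\in\oo^3,\ |\ba|\leq H}\Big(\sum_{t\in\TT}s(\ba\cdot\bv_t)\Big)^2\ll H^{3d}(\mu T)^2(\log H)^{-1/4}.\]
\end{proposition}

Write $\hat s(\alpha)=\sum_ns(n)e(\alpha n)$, and similarly for $r$ and $r_0$. Then $\hat r=f_2f_3$, where
\[
f_2(\alpha)=\sum_{y\equiv1\,(D)}\varphi(y/Y)\,e\Big(\alpha\frac{y^2-1}D\Big),\qquad f_3(\alpha)=\sum_{x\equiv1\,(D)}\varphi(x/X)\,e\Big(\alpha\frac{1-x^3}D\Big).
\]
Let $Q=H^{1/10}$. Let $\MM\subset\mathbb T$ consist of the points $\gamma+\beta$ with $\gamma\in k/\oo^\vee$ of order at most $Q$ and $|\beta|\leq Q/N$. A quantity is \textsl{negligible} if it is $O_A(H^{-A})$ for all $A$. We use the divisor bound: a non-zero element of $\oo$ has $H^{o(1)}$ factorizations into two elements of $\oo$ of size $H^{O(1)}$.

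\begin{lemma}\label{sums}
The following hold.
\begin{itemize}
\item[(i)] $\int_{\mathbb T}|\hat r_0|^2\ll\mu^2N^d$ and $\int_{\mathbb T}|\hat s|^2\ll\mu D^{2d}N^d$.
\item[(ii)] Outside $\MM$, the function $\hat r_0$ is negligible and $|f_3|\lesssim X^dH^{-1/(80d)}$.
\item[(iii)] On $\MM$ we have $\hat s(\gamma+\beta)=\Gamma(\gamma)\mu N^d\hat\Psi(N\beta)$ up to a negligible error, where $\hat\Psi(\beta)=\int\Psi(\nu)e(\beta\nu)\,d\nu$ and $\Gamma$ is as follows. If $\qq$ is the annihilator of $\gamma$, then $\Gamma(\gamma)\ll\Nm(\qq)^{-5/6+\eps}$, and $\Gamma(\gamma)=0$ unless $\qq\neq\oo$ and $\qq$ is coprime to $W$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). The first bound is Parseval's identity. The sum $\sum r(n)^2$ counts weighted solutions of $y_1^2-y_2^2=x_1^3-x_2^3$. There are $O((XY)^d)$ solutions with both sides zero, and $\lesssim X^{2d}$ others by the divisor bound. So $\sum r(n)^2\ll(XY)^d=\mu D^{2d}N^d$.

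(ii). By Poisson summation, $\hat r_0(\alpha)=\mu N^d\sum_{m\in\oo^\vee}\hat\Psi(N(\alpha-m))$, which is negligible for $\|\alpha\|\geq Q/N$.

The cubes span $k$ over $\Q$, so we may fix $\theta_1,\dots,\theta_d\in\oo$ whose cubes form a basis. Put $L=Q^{1/(2d)}$. Dirichlet's theorem gives reduced fractions $u_i/q_i$ with $q_i\leq N/L$ and $|q_iD^2\Tr(\alpha\theta_i^3)-u_i|\leq L/N$. Suppose that all $q_i\leq L$. Then $D^2q_1\cdots q_d\,\alpha$ lies within $O(Q^{1/2}/N)$ of the lattice dual to $\sum\Z\theta_i^3$. This lattice contains $\oo^\vee$ with fixed finite index, so $\alpha\in\MM$.

Outside $\MM$ we thus have $q_i>L$ for some $i$. Split $f_3$ into $O(X^{d-1})$ progressions $x_0+jD\theta_i$, each of length $O(X)$. On each of them the phase is a cubic in $j$ with leading coefficient $-D^2\Tr(\alpha\theta_i^3)$. Now (W) and partial summation give $|f_3|\lesssim X^dL^{-1/4}$.

(iii). Let $q\leq Q$ be the order of $\gamma$, and apply Poisson summation in each residue class of $(x,y)$ modulo $Dq$. The smooth factors, including $e(\beta(y^2-x^3)/D)$, vary on a scale at least $X/Q$. Since $DQ^2\leq X^{1/2}$, the non-zero frequencies are negligible. The zero frequency gives $\Gamma_0(\gamma)\mu N^d\hat\Psi(N\beta)$, where $\Gamma_0(\gamma)$ is the mean of $e(\gamma(y^2-x^3)/D)$ over $x\equiv y\equiv1\bmod D$. Subtracting $\hat r_0$ yields the formula, with $\Gamma(0)=0$ and $\Gamma=\Gamma_0$ elsewhere.

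The mean $\Gamma_0(\gamma)$ factors over the prime powers $\pp^j$ exactly dividing $\qq$. Write $x=1+Dx'$ and $y=1+Dy'$. Then $(y^2-x^3)/D\equiv2y'-3x'$ modulo $D$, as polynomials. If $\pp\mid W$, Hensel's lemma shows that this polynomial is equidistributed modulo $\pp^j$, and the factor vanishes. If $\pp\nmid W$, the factor is the product of a normalized quadratic and a normalized cubic Gauss sum. These have absolute value at most $\Nm(\pp)^{-j/2}$ and $2\Nm(\pp)^{-j/3}$.
\end{proof}

For $t_1,t_2\in\TT$ write $u_i=z_i^3$, $v_i=w_i^3$, $\bv_i=(u_i^2,u_iv_i,v_i^2)$ and $\Delta=u_1v_2-u_2v_1$. Define
\[\Omega=\{(\alpha_1,\alpha_2)\in\mathbb T^2:\ \|\alpha_1\bv_1-\alpha_2\bv_2\|\leq1/H\}.\]
The vectors $(v_2,-u_2,0)$ and $(0,v_2,-u_2)$ are orthogonal to $\bv_2$, and
\begin{equation}\label{pairing}
\bv_1\cdot(v_2,-u_2,0)=u_1\Delta,\qquad\bv_1\cdot(0,v_2,-u_2)=v_1\Delta.
\end{equation}

\begin{lemma}\label{overlap}
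The following hold.
\begin{itemize}
\item[(i)] The fibers of both projections $\Omega\to\mathbb T$ have measure $O(N^{-d})$.
\item[(ii)] If $t_1\neq t_2$ then $\Delta\neq0$. The numbers $\Lambda=Z^{6d}/\Nm(\Delta)\gg1$ satisfy $\sum_{t_1\neq t_2}\Lambda\lesssim T^2$.
\item[(iii)] If $t_1\neq t_2$ then $\iint_\Omega|f_2(\alpha_i)|^2\lesssim N^{-d}\Lambda$ for $i=1,2$.
\item[(iv)] Let $\qq$ be an ideal that is coprime to $W$ and contains a positive integer $q\leq Q$. Then $\qq\mid\Delta$ for $O(T^2\Nm(\qq)^{-2/3+\eps})$ pairs $(t_1,t_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). The difference $\theta$ of two points in a fiber satisfies $\theta(u^2,uv,v^2)=\mathbf m+O(1/H)$ with $\mathbf m\in(\oo^\vee)^3$, where $(u,v)$ is one of the $(u_i,v_i)$. The elements $vm_1-um_2$ and $vm_2-um_3$ of $\oo^\vee$ are $O(Z^3/H)=o(1)$, so they vanish. Since $u$ and $v$ are coprime, $\mathbf m=m(u^2,uv,v^2)$ with $m\in\oo^\vee$. Hence $|\theta-m|\ll1/(HZ^6)=1/N$.

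(ii). Let $m=z_1w_2-z_2w_1$. Then $\Delta$ is $m$ times an element all of whose conjugates have size $\asymp Z^4$. For fixed $t_1$, two elements $t_2$ with the same $m$ differ by $j(z_1,w_1)$ with $j\in\oo$ and $|j|\leq2/9$, so they coincide. Thus $m\neq0$ for $t_2\neq t_1$, and $\sum_{t_2}\Lambda\ll Z^{2d}\sum_{0<|m|\ll Z^2}\Nm(m)^{-1}\lesssim T$.

(iii). By symmetry take $i=1$. By (\ref{pairing}), on $\Omega$ the element $\Delta\alpha_1$ lies in
\[\mathcal A=\{\theta\in\mathbb T:\ \|u_1\theta\|,\|v_1\theta\|\leq3Z^3/H\}.\]
For $\theta\in\mathcal A$, let $m_1,m_2\in\oo^\vee$ be closest to $u_1\theta,v_1\theta$. Then $v_1m_1-u_1m_2\ll Z^6/H$ takes $H^{o(1)}$ values. As in (i), each value confines $\theta$ to a ball of radius $O(1/H)$. So $\mathcal A$ has measure $\lesssim H^{-d}$. The Fourier coefficients of $\alpha\mapsto1_{\mathcal A}(\Delta\alpha)$ are bounded by this measure and supported on $\Delta\oo$. Therefore
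\[
\int_{\mathbb T}1_{\mathcal A}(\Delta\alpha)|f_2(\alpha)|^2\,d\alpha\lesssim H^{-d}\,\#\{|y|,|y'|\ll Y:\ \Delta\mid y^2-y'^2\}.
\]
Distinct multiples of $\Delta$ are at least $\Nm(\Delta)^{1/d}$ apart, so $O(Y^{2d}/\Nm(\Delta))$ of them have size $O(Y^2)$. By the divisor bound the right side is $\lesssim H^{-d}(Y^d+Y^{2d}/\Nm(\Delta))\lesssim\Lambda$. Now apply (i).

(iv). Since $q\leq Z$, it suffices to show that the condition has density $O(\Nm(\pp)^{-2j/3})$ modulo each $\pp^j$ with $\pp\nmid3$. If $\pp\mid\Delta$, then both $w_i$ or both $z_i$ are units at $\pp$. Dividing by them, we reduce to the congruence $\tau_1^3\equiv\tau_2^3\bmod\pp^j$. The solutions with both valuations at least $j/3$ have density at most $\Nm(\pp)^{-2j/3}$. The others have a common valuation $i<j/3$, and for each $i$ their density is at most $3\Nm(\pp)^{i-j}$. Summing over $i$ gives the bound.
\end{proof}

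\begin{proof}[Proof of Proposition \ref{propvar}]
Fix a Schwartz function $\omega\geq0$ on $k_\infty^3$ that is at least 1 on the unit ball and has Fourier transform supported in that ball. We majorize the sum by inserting $\omega(\ba/H)$, and expand the square. Fourier inversion for $s$ and Poisson summation in $\ba$ bound the result by a constant times
\[
H^{3d}\sum_{t_1,t_2\in\TT}\iint_\Omega|\hat s(\alpha_1)\hat s(\alpha_2)|\,d\alpha_1d\alpha_2.
\]
We must show that the sum over $t_1,t_2$ is $\ll(\mu T)^2(\log H)^{-1/4}$.

For $t_1=t_2$ the integral is $O(\mu D^{2d})$, by Cauchy--Schwarz and Lemmas \ref{sums}(i) and \ref{overlap}(i). By (\ref{muT}), these terms contribute $O((\mu T)^2W^{-d})$.

Let $t_1\neq t_2$. Since $X^{2d}N^{-d}=D^{3d}\mu^2$, Lemmas \ref{sums}(i) and \ref{overlap}(i),(iii) give $\iint_\Omega|\hat s(\alpha_i)|^2\lesssim\mu^2\Lambda$. On the part where $\alpha_i\notin\MM$, Lemma \ref{sums}(ii) improves this by a factor $H^{-1/(40d)}$. By Cauchy--Schwarz and Lemma \ref{overlap}(ii), the regions $\Omega\setminus\MM^2$ contribute $\lesssim(\mu T)^2H^{-1/(80d)}$ in total.

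Finally let $(\gamma_1+\beta_1,\gamma_2+\beta_2)\in\Omega\cap\MM^2$. The element $\gamma_1\bv_1-\gamma_2\bv_2$ of $\mathbb T^3$ has order at most $Q^2$ and distance $O(Q/H)$ from zero, so it is zero. The entries of each $\bv_i$ generate $\oo$. Hence $\gamma_1$ determines $\gamma_2$, and they have the same annihilator $\qq$. By (\ref{pairing}), $\qq$ divides $\Delta$. There are at most $\Nm(\qq)$ choices of $\gamma_1$ for each $\qq$, and a proper ideal coprime to $W$ has norm greater than $\rho$. As $\hat\Psi$ is integrable, Lemmas \ref{sums}(iii) and \ref{overlap}(iv) bound the remaining contribution by
\[
(\mu T)^2\sum_{\Nm(\qq)>\rho}\Nm(\qq)^{1-5/3-2/3+\eps}\ll(\mu T)^2\rho^{-1/3+\eps}.\qedhere
\]
\end{proof}

\section{The distribution of fibers of rank one}\label{secsel}

In this section $k=\Q$. The result we need later is Proposition \ref{propsel}. It rests on the following two known theorems.

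\begin{theorem}[{\cite[Theorem 1.1]{OA}; for CM curves see also \cite[Theorem 1.1]{FW}, \cite[Theorem 1.1]{Kr}}]\label{converse}
If the $3^\infty$-Selmer group of an elliptic curve $E/\Q$ has corank 1, then $E(\Q)$ has rank 1.
\end{theorem}

We apply this only to the CM curves $E_n$. In the next statement we count $\mathrm{GL}_2(\Z)$-classes of irreducible integral binary cubic forms, and we put $\kappa_\infty(n)=1/3$ for $n>0$ and $\kappa_\infty(n)=1$ for $n<0$.

\begin{theorem}[{\cite[Section 5]{BST}, \cite[Section 3]{BBP}}]\label{DH}
In an invariant set of forms of density $\theta$, defined by congruences modulo $m$, the number of classes with $0<\pm\disc\leq x$ is $\frac14\zeta(2)\kappa_\infty(\pm1)\theta x+O(mx^{5/6})$. For squarefree $h$, the number of classes with $|\disc|\leq x$ and $h^2\mid\disc$ is $O(xh^{-2+\eps})$.
\end{theorem}

Let $\phi\colon E_n\to E_{-27n}$ be the 3-isogeny whose kernel is generated by $(0,\sqrt n)$. For a place $v$, let $\kappa_v(n)$ be the order of the cokernel of $\phi$ on $\Q_v$-points divided by the order of the kernel. This agrees with $\kappa_\infty$ above. It is a power of 3 that depends only on the class of $n$ in $\Q_v^*/\Q_v^{*6}$. For $p\geq5$ it is the Tamagawa number of $E_{-27n}$ divided by that of $E_n$ \cite[Lemma 3.8]{Sch}, so Tate's algorithm gives
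\begin{equation}\label{kappa}
\kappa_p(n)=1\ \text{ if }v_p(n)\in\{0,1\};\qquad\kappa_p(p^2)=\tfrac13,\quad\kappa_p(-3p^2)=3\ \text{ if }p\equiv2\bmod3.
\end{equation}

\begin{definition}\label{adm}
Let $M$ be a positive multiple of 6, $n_0$ an integer and $\sigma=\pm1$. Suppose that $v_p(M)\geq v_p(n_0)+3$ for all $p\mid M$, that $v_p(n_0)=1$ for some $p\geq5$ dividing $M$, and that $\kappa_\infty(\sigma)\prod_{p\mid M}\kappa_p(n_0)=1/3$. Then
\[\NN=\{n\in\Z:\ \sigma n>0,\ n\equiv n_0\bmod M,\ p^2\nmid n\text{ for all }p\nmid M\}\]
is called an \textsl{admissible set} of modulus $M$.
\end{definition}

Fix such a set. For $n\in\NN$ and $p\mid M$ we have $n/n_0\in\Z_p^{*6}$, so $\prod_v\kappa_v(n)=1/3$.

Torsors under $\ker\phi$, up to sign, correspond to \'etale cubic algebras of discriminant $n$ modulo squares. For $p\mid M$, let $\Sigma_p$ be the set of algebras given by the torsors $\phi^{-1}(R)$ with $R\in E_{-27n_0}(\Q_p)$. Then
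\begin{equation}\label{mass}\sum_{K_p\in\Sigma_p}\frac2{\#\Aut K_p}=\kappa_p(n_0).\end{equation}
Indeed, the trivial torsor and a pair of opposite non-trivial torsors contribute $1/3$ and $2/3$ if $n_0$ is a square in $\Q_p$, and $1$ and $2$ otherwise. For $n\in\NN$, let $\nu(n)$ be the number of cubic fields $K$ with $K\otimes\Q_p\in\Sigma_p$ for all $p\mid M$ and $\disc K=s^2n$ for some $s\in\Z[1/M]^*$.

\begin{lemma}\label{rankone}
If $n\in\NN$ and $\nu(n)=0$, then $E_n(\Q)$ has rank 1.
\end{lemma}

\begin{proof}
A non-zero element of $\Sel_\phi(E_n)$ gives a cubic field. It is not totally ramified at any $p\nmid M$: for $p\nmid n$ the class is unramified, and for $v_p(n)=1$ we have $H^1(\Q_p,\ker\phi)=0$. The field is therefore counted by $\nu(n)$, so $\Sel_\phi(E_n)=0$.

Put $E'=E_{-27n}$. Neither $n$ nor $-3n$ is a square, so $\phi$ and its dual $\hat\phi$ are injective on rational points. Cassels' formula \cite{Cas} then reads $\#\Sel_\phi(E_n)/\#\Sel_{\hat\phi}(E')=\prod_v\kappa_v(n)=1/3$. The exact sequence $0\to\Sel_{\hat\phi}(E')\to\Sel_3(E')\to\Sel_\phi(E_n)$ gives $\#\Sel_3(E')=3$. As $E'(\Q)[3]=0$, the group $\Sel_{3^\infty}(E')$ is $\Q_3/\Z_3$ or non-trivial finite cyclic. If it were finite, it would carry the non-degenerate alternating Cassels--Tate pairing, which is impossible. Theorem \ref{converse} now applies to $E'$.
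\end{proof}

The next lemma is a version, twisted and with an error term, of the Selmer average of \cite{BES}.

\begin{lemma}\label{level}
For every function $\chi$ on $\Z$ of period $q$ with $|\chi|\leq1$, we have
\[\sum_{n\in\NN,\ |n|\leq x}\chi(n)\big(\nu(n)-\tfrac16\big)\ll_\eps M^{O(1)}q^{1/4}x^{23/24+\eps}.\]
\end{lemma}

\begin{proof}
By decomposing $\chi$ into level sets, we may assume that it is an indicator function. Fix one of the $M^{O(1)}$ tuples $(K_p)\in\prod_{p\mid M}\Sigma_p$. It determines $s^2$, whose numerator and denominator are $M^{O(1)}$. By the Delone--Faddeev correspondence, the fields with these completions that are counted by $\nu(n)$ correspond to the classes of irreducible forms of discriminant $s^2n$ that define the maximal order of $K_p$ for each $p\mid M$. At the other primes maximality is automatic. The conditions at $p\mid M$ are congruences modulo $p^2$ for $p\geq5$, and modulo fixed powers of 2 and 3.

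Detect the squarefree condition by M\"obius inversion over $h^2\mid n$ with $(h,M)=1$. Apply the first part of Theorem \ref{DH} for $h\leq y=(x^{1/6}/q)^{1/4}$, with modulus $M^{O(1)}qh^2$, and the second part for $h>y$. The total error, including that from completing the main term, is
\[\ll M^{O(1)}\big(qy^3x^{5/6}+x^{1+\eps}/y\big)\ll M^{O(1)}q^{1/4}x^{23/24+\eps}.\]
The same sieve gives $\sum_{n\in\NN,\,|n|\leq x}\chi(n)=\theta x$ within this error. Here $\theta$ is the measure of the subset of $\hat\Z$ cut out by $\chi$ and the $p$-adic conditions defining $\NN$.

It remains to compare the main terms. The forms over $\Z_p$ defining the maximal order of $K_p$ make up one $\mathrm{GL}_2(\Z_p)$-orbit, of measure $(1-p^{-1})(1-p^{-2})|\disc K_p|_p/\#\Aut K_p$. Their discriminants are equidistributed in $\disc K_p\cdot\Z_p^{*2}$. Hence $n=\disc/s^2$ has the constant density
\[(1-p^{-2})\,\frac{|s^2|_p}{|2|_p}\cdot\frac2{\#\Aut K_p}\]
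on its range, which contains $n_0+M\Z_p$ when $p\mid M$. For $p\nmid M$ and $v_p(n)\leq1$, the last factor sums to 1 over the possible algebras. The main term for our tuple is therefore
\[\frac{\zeta(2)}4\kappa_\infty(\sigma)s^2x\cdot\frac{2\theta}{\zeta(2)s^2}\prod_{p\mid M}\frac2{\#\Aut K_p}.\]
By (\ref{mass}) and admissibility, the sum over all tuples is $\theta x/6$.
\end{proof}

\begin{proposition}\label{propsel}
Let $r\colon\Z\to\R$ be supported in $[-x,x]$, and suppose that $r(n)=0$ whenever $n\in\NN$ and $E_n(\Q)$ is infinite. For $Q\geq1$, let $\mathfrak m$ be the set of $\alpha\in\R/\Z$ with $\|q\alpha\|>Q/x$ for all integers $1\leq q\leq Q$. Put $\hat r(\alpha)=\sum r(n)e^{2\pi in\alpha}$. Then
\[\sum_{n\in\NN}r(n)^2\ll_\eps\int_{\mathfrak m}|\hat r|^2+M^{O(1)}Q^{7/2}x^{-1/24+\eps}\sum_nr(n)^2.\]
\end{proposition}

\begin{proof}
The complement $\MM$ of $\mathfrak m$ is symmetric and has measure at most $2Q^2/x$. So $F(n)=\int_\MM\hat r(\alpha)e^{-2\pi in\alpha}d\alpha$ is real, and
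\[\sum_n(r(n)-F(n))^2=\int_{\mathfrak m}|\hat r|^2,\qquad\Big(\int_\MM|\hat r|\Big)^2\leq\frac{2Q^2}x\sum_nr(n)^2.\]
Let $\sum'$ denote the sum over $n\in\NN$ with $|n|\leq x$. A sum of two elements of $\MM$ lies within $2Q/x$ of a fraction with denominator at most $Q^2$. Expanding $F^2$ and using Lemma \ref{level} with partial summation, we obtain
\[\textstyle\sum'(\nu-\frac16)F^2\ll M^{O(1)}Q^{3/2}x^{23/24+\eps}\cdot Q^2x^{-1}\sum_nr(n)^2.\]
If $1-\nu(n)>0$, then $\nu(n)=0$, so $r(n)=0$ by Lemma \ref{rankone}. Hence $\sum'(1-\nu)F^2\leq\sum'(r-F)^2$. Adding the two estimates bounds $\frac56\sum'F^2$, and we conclude with $r^2\leq2F^2+2(r-F)^2$.
\end{proof}

To use this, we need the polynomial $g(t)=at^6+bt^3+c$ to take many values in one admissible set.

\begin{lemma}\label{local}
Fix integers $b$ and $e_0\geq1$. There is a function $M_0=H^{o(1)}$ with the following property. Let $0<|a|\leq H$ and $P\geq H^{1/1100}$ satisfy $2H\leq|a|P^6\leq H^{3/2}$. Then, for all but $\lesssim H^{5/6}+H/P$ of the integers $|c|\leq H$ with $\gcd(a,c)\leq e_0$, the surface $S_{a,b,c}$ is smooth, and some admissible set of modulus at most $M_0$ contains $g(t)$ for at least $P/(2M_0)$ integers $t\in(P,2P]$.
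\end{lemma}

\begin{proof}
Let $H$ be large. Discard the at most two $c$ with $c(b^2-4ac)=0$. On $(P,2P]$, the polynomial $g$ has the sign $\sigma$ of $a$.

Let $\rho=\log H/\sqrt{\log\log H}$. For each prime $p\leq\rho$ we choose $t_p\in\Z_p$. If $p>\max(6,e_0)$, then $g$ is non-zero modulo $p$, and we arrange $p\nmid g(t_p)$. For the other primes we arrange $v_p(g(t_p))\leq v_p(2\gcd(a,c))$, which is possible because $g(0)=c$ and $g(1)+g(-1)-2g(0)=2a$. Then $\kappa_\infty(\sigma)\prod_{p\leq\rho}\kappa_p(g(t_p))=3^j$, where $|j|\leq J$ for a constant $J$ depending only on $e_0$.

Take $J+2$ disjoint sets, each consisting of $K=\lfloor(\log H)^2\rfloor$ primes $p\equiv2\bmod3$ with $p\nmid a$ and $\log H<p\leq(\log H)^3$. For such a prime, $g$ has a simple root modulo $p$ for at least $(p-5)/6\geq p/7$ classes of $c$. Put $i=\lfloor\log H/(6\log\log H)\rfloor$, so that a product of $i$ of these primes is at most $H^{1/2}$. By the large sieve, the number of $c$ for which no prime in a given set yields a simple root is
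\[\ll H\,6^i\binom Ki^{-1}\leq H(\log H)^{-i}\lesssim H^{5/6}.\]
Discard these $c$. We now have $J+2$ primes at which, by Hensel's lemma, $g(t_p)$ can be any element of $p\Z_p$. At one of them take $g(t_p)=p$. At $|j+1|$ others take $p^2$ or $-3p^2$, so that by (\ref{kappa}) the product of the local factors becomes $1/3$.

Let $M=\prod p^{v_p(g(t_p))+3}$, over all primes used. Then $M\leq M_0$ for some $M_0=e^{O(\rho)}=H^{o(1)}$. Choose an integer $t_0$ congruent to each $t_p$ modulo the corresponding factor of $M$. The data $M,g(t_0),\sigma$ define an admissible set $\NN$.

There are $T+O(1)$ integers $t\equiv t_0\bmod M$ in $(P,2P]$, where $T=P/M$. For these, $g(t)\in\NN$ unless $p^2\mid g(t)$ for some $p\nmid M$, and such a $p$ exceeds $\rho$. A prime not dividing $ac(b^2-4ac)$ removes $O(T/p^2+1)$ values of $t$. Each of the $O(\log H/\log\log H)$ other primes removes $O(T/\rho+1)$ values. So the primes $p\leq T$ remove $o(T)$ values in all.

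Finally, $0<|g(t)|\ll H^{3/2}$. For each $t$, the number of $|c|\leq H$ with $p^2\mid g(t)$ for some $p>P/M_0$ is therefore $O(HM_0/P+H^{3/4})$. Hence, for all but $\lesssim H/P+H^{3/4}$ values of $c$, these primes remove at most $P/(4M_0)\leq T/4$ values of $t$. At least $T/2$ values remain.
\end{proof}

\section{Proofs of the theorems}\label{secproofs}

\begin{proof}[Proof of Theorem \ref{thmA}]
We use the notation of Section \ref{secvar}. The triples for which $ac=0$ or $b^2-4ac$ is a square number $\lesssim H^{2d}$, by the divisor bound applied to $4ac$. Let $\ba=(a,b,c)$ be any other triple. Then $S_{a,b,c}$ is smooth, and so are all its fibers above rational points.

For $t=(z,w)\in\TT$, the fiber above $z/w\in k^*$ is isomorphic to $E_n$ with $n=\ba\cdot\bv_t$. If $r(n)\neq0$, it contains a point $(x/W^2,y/W^3)$ with $x\equiv1\bmod W$. The first coordinate is non-integral both above 2 and above 3, so the point has infinite order by (F).

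If $\ba$ is bad, we thus have $r(\ba\cdot\bv_t)=0$ for all $t\in\TT$. On the other hand $|\ba\cdot\bv_t|\leq3(1.1)^6N<6N$, so $r_0(\ba\cdot\bv_t)\gg\mu$. Each such $\ba$ contributes $\gg(\mu T)^2$ to the sum in Proposition \ref{propvar}, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
There are at most $2M_0^2=H^{o(1)}$ admissible sets of modulus at most $M_0$. Apart from the exceptions in Lemma \ref{local}, it therefore suffices to count the bad triples to which that lemma attaches a given set $\NN$. For these triples, $E_{g(t)}(\Q)$ is finite for all integers $t\in(P,2P]$.

(i). Take $e_0=|a|$ and $P=(2H)^{1/6}$. Let $\BB$ be the set of bad $c$ attached to $\NN$, and put
\[r(n)=\#\{(c,t):\ c\in\BB,\ P<t\leq2P,\ at^6+bt^3+c=n\}.\]
Proposition \ref{propsel} applies with $x\asymp H$, and we take $Q=H^{1/90}$. We have $\sum r(n)^2\ll P^2\#\BB$. By Lemma \ref{local} and Cauchy--Schwarz, $\sum_{\NN}r(n)^2\gtrsim(P\#\BB)^2/H$.

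For $\alpha\in\mathfrak m$, Dirichlet's theorem gives a reduced fraction $u/q$ with $q\leq x/Q$ and $|qa\alpha-u|\leq Q/x$, and necessarily $q>Q/|a|$. By (W), the sum of $e^{2\pi i\alpha(at^6+bt^3)}$ over $t$ is $\lesssim PQ^{-1/32}$ in absolute value. Parseval's identity for $\BB$ then gives $\int_{\mathfrak m}|\hat r|^2\lesssim P^2Q^{-1/16}\#\BB$. Altogether,
\[\#\BB/H\lesssim Q^{-1/16}+Q^{7/2}H^{-1/24}\ll H^{-1/1440}.\]

(ii). Fix $e_0$ and consider the pairs with $\gcd(a,c)\leq e_0$. Take $P=H^{1/1100}$ and $H_1=H/P^6$. Discard the $O(HH_1)$ pairs with $|a|<2H_1$, and the $\lesssim H^2/P$ exceptions of Lemma \ref{local}. Cover the range of $a$ by $O(P^6)$ intervals of length $H_1$. Let $\BB$ be the set of bad pairs attached to $\NN$ with $a$ in one such interval. For $P<t\leq2P$ put
\[r_t(n)=\#\{(a,c)\in\BB:\ at^6+bt^3+c=n\}.\]
Each $r_t$ is $O(H_1)$ and is supported in an interval of length $O(H)$. Hence $\sum r_t(n)^2\ll H_1\#\BB$, and by Cauchy--Schwarz $\sum_t\sum_\NN r_t(n)^2\gtrsim P(\#\BB)^2/H$.

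Apply Proposition \ref{propsel} to each $r_t$ with $x=100HP^6$ and $Q=100P^{12}$. For $\alpha\in\mathfrak m$, the points $t^6\alpha$ are $1/H_1$-separated modulo 1. The large sieve in the variable $a$ gives
\[\sum_t|\hat r_t(\alpha)|^2\ll H_1\sum_a\Big|\sum_{c:\,(a,c)\in\BB}e^{2\pi ic\alpha}\Big|^2,\]
and the right side has integral $H_1\#\BB$ over $\R/\Z$. We obtain
\[P(\#\BB)^2/H\lesssim H_1\#\BB\,(1+P^{43}H^{-1/24}),\]
so $\#\BB\lesssim HH_1/P$. Thus there are $O_{b,e_0}(H^{2-\delta})$ bad pairs with $\gcd(a,c)\leq e_0$. The remaining pairs number $O(H^2/e_0+H)$, and $e_0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
On the fiber above $t$, the function $\partial G/\partial u$ is a polynomial in $x$ whose constant term is a cubic in $t$ with leading coefficient $2af_3$. So it vanishes identically on at most three fibers. If $\lambda=0$, the other condition for being special is $f'(t)=0$. If $\lambda\neq0$, it is the vanishing of the 3-division polynomial at $x=-f'(t)/\lambda$. This is a polynomial of degree 8 in $t$, whose leading coefficient $9f_3^3(27f_3-4a\lambda^3)/\lambda^4$ is non-zero by (\ref{infty}). So finitely many fibers are special.

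Let $\F$ be a smooth, non-special fiber with $\F(k)$ infinite. The multiples of the section in Proposition \ref{propgeom} are infinitely many distinct curves on $\mathcal E\times_{\P^1}\F$, each with infinitely many $k$-points. Hence the $k$-points are dense on this surface, and also on $S$, which it dominates.

For the converse we follow \cite{DW}. When $k$ is finitely generated over $\Q$, the orders of the rational torsion points on the smooth fibers are bounded, by Colliot-Th\'el\`ene's appendix to \cite{DW}. If no fiber is as in the theorem, then $S(k)$ lies in the union of finitely many fibers and finitely many torsion multisections.
\end{proof}

\section{Examples}\label{secex}

\begin{example}
Take $a=-1$ and $b=0$ in Theorem \ref{thmB}(i), and change the sign of $x$. For all but $O(H^{1-1/1500})$ integers $|c|\leq H$, the equation $y^2+x^3+t^6=c$ has a Zariski dense set of rational solutions.
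\end{example}

\begin{example}
Let $S/\Q$ be given by
\[y^2=x^3+5w^6+3(zx+z^3+w^3)^2,\]
so that $\lambda=1$, $f=t^3+1$ and $G=x^3+5+3u^2$. Condition (\ref{infty}) holds. On the chart $w=1$, the critical points of the right side have $x=u=0$, or $x=-3t^2$ and $t(5t^3+2)=0$. The critical values are $5$, $8$ and $52/5$, so $S$ is smooth.

The fiber above $t=-1$ is $y^2=x^3+3x^2+5$. It is not special, because $f''(-1)\neq0$ and its 3-division polynomial equals $-201$ at $x=-3$. It contains the point $(1,3)$, whose double has $x$-coordinate $-11/4$. By the Lutz--Nagell theorem this point has infinite order, so $S(\Q)$ is Zariski dense by Theorem \ref{thmC}.
\end{example}

\begin{thebibliography}{CLOP}
\bibitem[BBP]{BBP} K. Belabas, M. Bhargava, C. Pomerance, \emph{Error estimates for the Davenport--Heilbronn theorems}, Duke Math. J. 153 (2010).
\bibitem[BD]{BD} J. Br\"udern, R. Dietmann, \emph{Random Diophantine equations, I}, Adv. Math. 256 (2014).
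\bibitem[BES]{BES} M. Bhargava, N. Elkies, A. Shnidman, \emph{The average size of the 3-isogeny Selmer groups of elliptic curves $y^2=x^3+k$}, J. Lond. Math. Soc. 101 (2020).
\bibitem[BLS]{BLS} T. Browning, P. Le Boudec, W. Sawin, \emph{The Hasse principle for random Fano hypersurfaces}, Ann. of Math. 197 (2023).
\bibitem[BST]{BST} M. Bhargava, A. Shankar, J. Tsimerman, \emph{On the Davenport--Heilbronn theorems and second order terms}, Invent. Math. 193 (2013).
\bibitem[Cas]{Cas} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1, VIII}, J. Reine Angew. Math. 217 (1965).
\bibitem[CLOP]{CLOP} I. Cheltsov, K. Loginov, D. Orlov, Yu. Prokhorov, \emph{Unirational del Pezzo surfaces of degree one}, arXiv:2608.15435.
\bibitem[DSW]{DSW} J. Demeio, S. Streeter, R. Winter, \emph{Hilbert property for low-genus families and degree-one del Pezzo surfaces}, arXiv:2510.13967.
\bibitem[DW]{DW} J. Desjardins, R. Winter, \emph{Density of rational points on a family of del Pezzo surfaces of degree one}, with an appendix by J.-L. Colliot-Th\'el\`ene, Adv. Math. 405 (2022).
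\bibitem[FW]{FW} Y. Fan, X. Wan, \emph{$p$-adic Waldspurger formula for non-split primes and converse of Gross--Zagier and Kolyvagin theorem}, arXiv:2304.09806.
\bibitem[IK]{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, AMS, 2004.
\bibitem[KL]{KL} D. Kriz, C. Li, \emph{Goldfeld's conjecture and congruences between Heegner points}, Forum Math. Sigma 7 (2019).
\bibitem[KM]{KM} J. Koll\'ar, M. Mella, \emph{Quadratic families of elliptic curves and unirationality of degree 1 conic bundles}, Amer. J. Math. 139 (2017).
\bibitem[Kr]{Kr} D. Kriz, \emph{Supersingular main conjectures, Sylvester's conjecture and Goldfeld's conjecture}, arXiv:2002.04767.
\bibitem[OA]{OA} OpenAI, \emph{The Selmer converse for elliptic curves at every prime}, preprint, September 2026, github.com/openai/math.
\bibitem[Sch]{Sch} E. Schaefer, \emph{Class groups and Selmer groups}, J. Number Theory 56 (1996).
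\bibitem[Sil]{Sil} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.
\bibitem[SvL]{SvL} C. Salgado, R. van Luijk, \emph{Density of rational points on del Pezzo surfaces of degree one}, Adv. Math. 261 (2014).
\bibitem[VA]{VA} A. V\'arilly-Alvarado, \emph{Density of rational points on isotrivial rational elliptic surfaces}, Algebra Number Theory 5 (2011).
\bibitem[Vau]{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge University Press, 1997.
\end{thebibliography}

\end{document}
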